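\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\QQ}{\mathbf{Q}_G}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SQ}{\mathsf{Q}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\OL}[1]{[\mathcal{O}_{\mathbf{Q}_G}(#1)]}
\newcommand{\OS}[1]{[\mathcal{O}_{\mathbf{Q}_G(#1)}]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wafp}{W_{\mathrm{af}}^{\ge 0}}
\newcommand{\Iaf}{I_{\mathrm{af}}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bs}{\bar{s}}
\newcommand{\rh}{\widehat{r}}
\newcommand{\Parl}{\overline{\mathrm{Par}(\lambda)}}
\DeclareMathOperator{\wend}{end}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\wt}{wt}
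\DeclareMathOperator{\dn}{down}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\QB}{QB}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\title[The semi-infinite Chevalley formula by wall-crossing]{The Chevalley formula for semi-infinite\\ flag manifolds by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chevalley formula of Lenart, Naito, and Sagaki in the equivariant $K$-theory of semi-infinite flag manifolds, for an arbitrary weight and an arbitrary chain of roots. We attach a system of Demazure equations to every alcove, and show that a quantum Bruhat operator carries solutions across a wall. The formula is the composite of these operators along an alcove path. The proof is the same for all weights and all Lie types. It uses neither the earlier formulas for dominant and anti-dominant weights, nor quantum LS paths, nor the Yang-Baxter equation.
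\end{abstract}

\maketitle

\section{Introduction}

The {\em quantum alcove model} of Lenart and Lubovsky \cite{LL} uses a walk through alcoves to select certain paths in the {\em quantum Bruhat graph} \cite{BFP}. It extends the alcove model, with which Lenart and Postnikov \cite{LP} described multiplication by a line bundle in the equivariant $K$-theory of $G/B$. Lenart, Naito, and Sagaki \cite{LNS1,LNS2} showed that the quantum model does the same for the {\em semi-infinite flag manifold} $\QQ$. Through Kato's isomorphism \cite{Ka2}, their {\em Chevalley formula} also governs the quantum $K$-theory of $G/B$. Our purpose is to give a simpler proof of this formula (Theorem~\ref{genchev}).

The original proof has three stages. It starts from the formulas for dominant weights \cite{KNS} and anti-dominant weights \cite{NOS}, both of which rest on standard monomial theory for semi-infinite LS paths. These are then moved from quantum LS paths to the lexicographic chain of roots, by bijections that use quantum Deodhar lifts and shellability. Finally, the concatenation of two such chains is deformed into an arbitrary reduced chain, which requires a refined Yang-Baxter equation. The simplest proof that we know of in the literature is that of Kouno, Lenart, and Naito \cite{KLN}. It keeps the first two stages, and carries out the third by generalized quantum Yang-Baxter moves, constructed by reduction to rank two.

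We dispense with all three stages. For a dominant weight $\mu$, the characters of the spaces of sections on the Schubert varieties in $\QQ$ satisfy the {\em Demazure recursion}. After a normalization, this recursion depends on $\mu$ only through the alcove $A_\circ+\mu$, and it makes sense for every alcove. The main point is that, if two alcoves share a wall $H$, then an operator $1-\SQ_H$ takes solutions for the upper alcove to solutions for the lower one (Proposition~\ref{wall}). For the fundamental alcove the only solutions are constants, so one known coefficient of the characters determines everything else. Independence of the chain of roots is a consequence of the argument, and the partitions in the formula come from inverting $1-\SQ_H$ at walls orthogonal to simple roots. Besides the description of the $K$-group by characters, we quote only three standard properties of those characters (Section~\ref{secchar}). Each concerns a single weight $\mu$, and none involves alcoves.

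Several ingredients have precedents. Demazure operators were used to prove Chevalley formulas in \cite{PR,LP,NOS}, and a quantum $K$-theoretic Pieri rule in type $A$ in \cite{FGLX}. Kato \cite{Ka1} pointed out that the difference equations coming from the Demazure recursion characterize the characters. Our $\SQ_H$ are weighted forms of the operators of \cite{BFP}, as used in \cite{LP,LNS2}, and Lemma~\ref{edges}\,(3) is a form of the diamond lemma of \cite{LNSSS}. Passing between two weights one hyperplane at a time is the idea behind the decomposition of generalized Weyl modules in \cite{FM,FMO}, which recovers a formula of Orr and Shimozono \cite{OS}. For $K$-theoretic stable envelopes, which also depend on an alcove, wall-crossing formulas appear in \cite{SZZ}, and Koncki and Weber \cite[Section~9]{KW} prove one by means of Demazure-Lusztig operators. What we have not found elsewhere is the system of equations for a general alcove, Proposition~\ref{wall}, and the resulting proof.

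\section{Background on the combinatorial model}\label{backg}

\subsection{Root systems}
Let $G$ be a simply-connected simple algebraic group over $\bC$, with maximal torus $T$ and root system $\Phi=\Phi^+\sqcup\Phi^-$. The simple roots are $\alpha_i$ and the fundamental weights are $\varpi_i$, for $i\in I$. We write $\theta$ for the highest root, and $\rho$, $\rho^\vee$ for the half-sums of the positive roots and coroots. As usual, $P\supset P^+$ are the weights and the dominant weights, and $Q^\vee\supset Q^{\vee,+}$ are the coroot lattice and its positive part. For $\mu\in P$, put $\mu_i:=\pair{\mu}{\alpha_i^\vee}$. The Weyl group $W$ has length function $\ell$, identity $e$, and longest element $w_\circ$. For $\gamma\in\Phi$, let
\[
\epsilon(\gamma):=\begin{cases}0&\text{if }\gamma\in\Phi^+,\\ 1&\text{if }\gamma\in\Phi^-,\end{cases}
\qquad \sgn(\gamma):=1-2\epsilon(\gamma),\qquad |\gamma|:=\sgn(\gamma)\gamma .
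\]

The affine Weyl group $\Waf=W\ltimes Q^\vee$ acts on $P\oplus\bZ\delta$ by $wt_\xi(\nu+n\delta)=w\nu+(n-\pair{\nu}{\xi})\delta$. Set $\Iaf:=I\sqcup\{0\}$, $\alpha_0:=\delta-\theta$, and $s_0:=s_\theta t_{-\theta^\vee}$. For $i\in\Iaf$, let $\ba_i\in\Phi$ be the finite part of $\alpha_i$, so that $\ba_0=-\theta$, and let $\bs_i:=s_{\ba_i}\in W$. Then
\[
s_i(\nu+n\delta)=\nu+n\delta-\pair{\nu}{\ba_i^\vee}\alpha_i\qquad(i\in\Iaf).
\]
We also put $\widehat{\gamma}:=\gamma+\epsilon(\gamma)\delta$ for $\gamma\in\Phi$. Thus $\widehat{\ba_i}=\alpha_i$ and $\widehat{\gamma}+\widehat{-\gamma}=\delta$.

For $w\in W$ and $\beta\in\Phi^+$, the {\em quantum Bruhat graph} $\QB(W)$ has an edge $w\xrightarrow{\beta}ws_\beta$ when $\ell(ws_\beta)-\ell(w)$ equals $1$ or $1-2\pair{\rho}{\beta^\vee}$. Edges of the second kind are called {\em quantum}; they are the edges with $w\beta\in\Phi^-$. We set $a(w,\beta):=1$ if there is an edge $w\xrightarrow{\beta}ws_\beta$, and $a(w,\beta):=0$ otherwise.

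\subsection{The quantum alcove model}
For $\gamma\in\Phi$ and $k\in\bZ$, let $H_{\gamma,k}\subset P\otimes\mathbb{R}$ be the hyperplane $\pair{\,\cdot\,}{\gamma^\vee}=k$. The reflection in it is $s_{\gamma,k}(\zeta)=s_\gamma\zeta+k\gamma$. The {\em alcoves} are the components of the complement of these hyperplanes. An alcove $C$ has integer coordinates
\[
k_C(\gamma):=\lfloor\pair{\zeta}{\gamma^\vee}\rfloor\qquad(\gamma\in\Phi,\ \zeta\in C),
\]
and $k_C(-\gamma)=-k_C(\gamma)-1$. We call $C$ {\em dominant} if $k_C\ge0$ on $\Phi^+$. The fundamental alcove $A_\circ$ has $k_{A_\circ}=0$ on $\Phi^+$, and its translate $A_\mu:=A_\circ+\mu$ has $k_{A_\mu}(\gamma)=\pair{\mu}{\gamma^\vee}-\epsilon(\gamma)$.

An {\em alcove path} is a sequence of alcoves in which consecutive ones are distinct and share a wall. A step from $C$ to $C'$ changes $k_C(\beta)$ for exactly one $\beta\in\Phi^+$. The step is {\em descending} across $H_{\beta,k}$ if $k_C(\beta)=k$ and $k_{C'}(\beta)=k-1$, and the reverse step is {\em ascending}. A path is {\em reduced} if it is a shortest path between its ends; equivalently, it crosses no hyperplane twice. In particular, a path with only descending steps is reduced, and a reduced path between dominant alcoves consists of dominant alcoves.

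\begin{dfn}[\cite{LP}]
Let $\lambda\in P$, and take a reduced alcove path $(C_0,\ldots,C_m)$ from $A_\circ$ to $A_{-\lambda}$. Write its $j$-th wall as $H_{\beta_j,-l_j}$, where the root $-\beta_j$ points from $C_{j-1}$ to $C_j$. The sequence $\Gamma=(\beta_1,\ldots,\beta_m)$ is a {\em $\lambda$-chain}.
\end{dfn}

The $j$-th step is descending exactly when $\beta_j\in\Phi^+$. Let $r_j:=s_{\beta_j}$, $\rh_j:=s_{\beta_j,-l_j}$, and $\widetilde{l}_j:=\pair{\lambda}{\beta_j^\vee}-l_j$.

\begin{dfn}[\cite{LL,LNS2}]
Let $w\in W$. A subset $A=\{j_1<\cdots<j_s\}$ of $\{1,\ldots,m\}$ is {\em $w$-admissible} if
\[
w\xrightarrow{|\beta_{j_1}|}wr_{j_1}\xrightarrow{|\beta_{j_2}|}\cdots\xrightarrow{|\beta_{j_s}|}wr_{j_1}\cdots r_{j_s}=:\wend(w,A)
\]
is a path in $\QB(W)$. These subsets form the set $\CA(w,\Gamma)$. Let $A^-\subset A$ index the quantum edges of the path, let $n(A)$ be the number of $j\in A$ with $\beta_j\in\Phi^-$, and put
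\[
\wt(w,A):=-w\rh_{j_1}\cdots\rh_{j_s}(-\lambda),\quad
\dn(w,A):=\sum_{j\in A^-}|\beta_j|^\vee,\quad
\hgt(w,A):=\sum_{j\in A^-}\sgn(\beta_j)\,\widetilde{l}_j .
\]
\end{dfn}

\begin{rema}\label{remsign}
The factor $\sgn(\beta_j)$ in the height is missing from the extended abstract \cite{LNS1}, and is present in the full paper \cite{LNS2}. It has no effect if $\lambda$ is dominant or if $q=1$. In general the Chevalley formula is false without it; see Example~\ref{exsl2}.
\end{rema}

\section{The Chevalley formula for the semi-infinite flag manifold}\label{csi}

The semi-infinite flag manifold $\QQ$ has Schubert varieties $\QQ(x)$ indexed by $x\in\Wafp:=W\times Q^{\vee,+}$, and line bundles $\mathcal{O}_{\QQ}(\lambda)$ indexed by $\lambda\in P$. We follow the conventions of \cite{KNS,NOS,LNS1}. The elements of $K_{T\times\bC^*}(\QQ)$ are the possibly infinite sums $\sum_x c_x\OS{x}$, with $c_x\in\bC[q^{\pm1}][P]$, that converge absolutely in the sense that $\sum_x|c_x|\in\bC(\!(q^{-1})\!)[P]$.

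\subsection{Graded characters}\label{secchar}
Let $\bK:=\bZ(\!(q^{-1})\!)$. We write the elements of $\bK[P]$ in terms of monomials $\be^{\nu+n\delta}=q^n\be^\nu$, so that $\Waf$ acts on $\bK[P]$ by $\bK$-algebra automorphisms. For $\mu\in P^+$ and $x\in\Waf$, let
\[
F_x(\mu):=\gch V_x^-(\mu)\in\bK[P]
\]
be the graded character of the Demazure submodule of the level-zero extremal weight module $V(\mu)$. For $x\in\Wafp$, it is the graded character of $H^0(\QQ(x),\mathcal{O}(-w_\circ\mu))$ \cite{KNS}. By the construction of the $K$-group, a class is determined by the characters of its sufficiently dominant twists. This takes the following form; see \cite{KNS} and \cite[Section~1]{NOS}.

\begin{itemize}
\item[(K)] If $\sum_y c_y\OS{y}$ converges absolutely, and $F_x(\mu+\lambda)=\sum_y c_yF_y(\mu)$ for all sufficiently dominant $\mu$, then $\OL{-w_\circ\lambda}\cdot\OS{x}=\sum_y c_y\OS{y}$.
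\end{itemize}

We use three properties of the characters. Here $\mu\in P^+$, $w\in W$, $\xi\in Q^\vee$, and $i\in\Iaf$.

\begin{itemize}
\item[(D1)] $F_{wt_\xi}(\mu)=q^{-\pair{\mu}{\xi}}F_w(\mu)$.
\item[(D2)] For the Demazure operator $D_i:=(1-\be^{\alpha_i})^{-1}(1-\be^{\alpha_i}s_i)$, we have
\[
D_iF_w(\mu)=\begin{cases}F_w(\mu)&\text{if }w^{-1}\ba_i\in\Phi^+,\\ F_{s_iw}(\mu)&\text{if }w^{-1}\ba_i\in\Phi^-.\end{cases}
\]
\item[(D3)] The coefficient of $\be^\mu$ in $F_e(\mu)$ is $\prod_{j\in I}\prod_{k=1}^{\mu_j}(1-q^{-k})^{-1}$.
\end{itemize}

Property (D1) is \cite[Proposition~D.1]{KNS}. Property (D2) is the Demazure character formula, which follows from Kashiwara's string property \cite{Kas}. It is stated in this form in \cite[Proposition~6.6]{NOS} and the remark after it; see also \cite[Theorem~A]{Ka1}. Property (D3) says that the top weight space has the graded dimension of a tensor product of rings of symmetric polynomials; see \cite[Theorem~4.16]{BN} and \cite[Section~1.2]{Ka1}, or take the leading coefficient in \cite[Section~6.1]{NS}. None of these depends on a Chevalley formula.

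\subsection{The formula for an arbitrary weight}
For $\lambda\in P$, let $\Parl$ consist of the tuples $\bchi=(\chi^{(i)})_{i\in I}$ in which $\chi^{(i)}$ is a partition with at most $\max(\lambda_i,0)$ parts. Put $|\bchi|:=\sum_i|\chi^{(i)}|$ and $\iota(\bchi):=\sum_i\chi^{(i)}_1\alpha_i^\vee$. The following is \cite[Theorem~11]{LNS1} and \cite[Theorem~33]{LNS2}.

\begin{thm}[Lenart--Naito--Sagaki]\label{genchev}
For every $\lambda\in P$, every $\lambda$-chain $\Gamma$, and every $x=wt_\xi\in\Wafp$, the following holds in $K_{T\times\bC^*}(\QQ)$:
\[
\begin{split}
&\OL{-w_\circ\lambda}\cdot\OS{x}\\
&\quad=\sum_{A\in\CA(w,\Gamma)}\ \sum_{\bchi\in\Parl}(-1)^{n(A)}q^{-\hgt(w,A)-\pair{\lambda}{\xi}-|\bchi|}\,\be^{\wt(w,A)}\OS{\wend(w,A)t_{\xi+\dn(w,A)+\iota(\bchi)}}.
\end{split}
\]
\end{thm}

We deduce it from an identity of characters, which is equivalent to \cite[Theorem~3]{KLN} and is proved in Section~\ref{secproof}. For $\mu\in P^+$, let
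\[
Z(\mu,\lambda):=\prod_{i\in I}\ \prod_{\mu_i<k\le\mu_i+\lambda_i}\frac{1}{1-q^{-k}}\in\bK .
\]

\begin{thm}\label{charchev}
Let $\Gamma$ be a $\lambda$-chain and $w\in W$. If $\mu$ and $\mu+\lambda$ are dominant, then
\[
F_w(\mu+\lambda)=Z(\mu,\lambda)\sum_{A\in\CA(w,\Gamma)}(-1)^{n(A)}q^{-\hgt(w,A)-\pair{\mu}{\dn(w,A)}}\,\be^{\wt(w,A)}F_{\wend(w,A)}(\mu).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{genchev}]
A column of length $h$ in $\chi^{(i)}$ contributes $h$ to $|\bchi|$ and $\mu_i$ to $\pair{\mu}{\iota(\bchi)}$. Counting partitions by their columns therefore gives
\[
Z(\mu,\lambda)=\sum_{\bchi\in\Parl}q^{-|\bchi|-\pair{\mu}{\iota(\bchi)}} .
\]
Insert this in Theorem~\ref{charchev}, multiply by $q^{-\pair{\mu+\lambda}{\xi}}$, and apply (D1) on both sides. The result is the asserted formula, with $F_x(\mu+\lambda)$ on the left and $F_y(\mu)$ in place of each $\OS{y}$ on the right. There are finitely many $A$, and finitely many $\bchi$ with a given value of $\iota(\bchi)$ or of $|\bchi|$. Hence the coefficients lie in $\bZ[q^{\pm1}][P]$ and the sum converges absolutely. Now apply (K).
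\end{proof}

\begin{exa}\label{exsl2}
Let $G=SL_2$, $\lambda=-2\varpi_1$, and $x=s_1$, and write $\alpha=\alpha_1$. Then $\Gamma=(-\alpha,-\alpha)$ and $(\widetilde{l}_1,\widetilde{l}_2)=(1,0)$. All four subsets are admissible, and $\{1\}$ and $\{1,2\}$ have height $-1$. We get
\[
\OL{-2\varpi_1}\cdot\OS{s_1}=\be^{\alpha}\OS{s_1}-(q+\be^{\alpha})\OS{t_{\alpha^\vee}}+q\,\OS{s_1t_{\alpha^\vee}} .
\]
Dropping the sign discussed in Remark~\ref{remsign} would replace $q$ by $q^{-1}$, and so would give a different class.
\end{exa}

\begin{rema}
For anti-dominant $\lambda$ the sum in Theorem~\ref{genchev} is finite. The case $\lambda=-\varpi_i$, $q=1$ is what \cite{LNS1,LNS2} combine with Kato's isomorphism to obtain the Chevalley formula for $QK_T(G/B)$, and from it their theorem on quantum Grothendieck polynomials. Those deductions apply unchanged.
\end{rema}

\section{Proof of Theorem~\ref{charchev}. Quantum Bruhat operators and wall-crossing}\label{secproof}

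\subsection{Edges of the quantum Bruhat graph}
The following lemma is all that we need about $\QB(W)$. It is known (cf.\ \cite{BFP,LNSSS}), and we include a proof.

\begin{lem}\label{edges}
Let $w\in W$, $\beta\in\Phi^+$, $v:=ws_\beta$, and $i\in\Iaf$.
\begin{enumerate}
\item The product $a(w,\beta)\,a(v,\beta)$ is $1$ if $\beta$ is simple, and $0$ otherwise.
\item If $w\beta=\ba_i$, then $a(w,\beta)=1$.
\item If $w\beta\ne\pm\ba_i$, then $s_i(\widehat{w\beta})=\widehat{\bs_iw\beta}$ and\/ $a(w,\beta)\,\epsilon(v^{-1}\ba_i)=a(\bs_iw,\beta)\,\epsilon(w^{-1}\ba_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
d(w,\beta):=\ell(v)-\ell(w)+2\epsilon(w\beta)\pair{\rho}{\beta^\vee},
\]
so that $a(w,\beta)=1$ if and only if $d(w,\beta)=1$. We always have $d(w,\beta)\ge1$. This is clear if $w\beta\in\Phi^+$, and otherwise it follows from $\ell(s_\beta)\le2\pair{\rho}{\beta^\vee}-1$. For the latter, note that $2\pair{\rho}{\beta^\vee}=\pair{\rho-s_\beta\rho}{\beta^\vee}$ is the sum of the positive integers $\pair{\gamma}{\beta^\vee}$ over the $\ell(s_\beta)$ inversions $\gamma$ of $s_\beta$, and that $\gamma=\beta$ contributes $2$. Since $d(w,\beta)+d(v,\beta)=2\pair{\rho}{\beta^\vee}$, part (1) follows.

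Let $\epsilon_i:=\epsilon(\ba_i)$, which is $1$ for $i=0$ and $0$ otherwise. For $\gamma\in\Phi$ we have
\begin{equation}\label{eps}
\epsilon(\bs_i\gamma)=\epsilon(\gamma)-\epsilon_i\pair{\gamma}{\ba_i^\vee}+\begin{cases}\pm1&\text{if }\gamma=\pm\ba_i,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, for $i\in I$ the reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, and for $i=0$ one uses $\pair{\gamma}{\theta^\vee}\in\{0,1\}$ for $\gamma\in\Phi^+\setminus\{\theta\}$. Taking $\gamma=w\beta$ gives the first claim in (3). Summing \eqref{eps} over $\gamma\in w\Phi^+$ gives
\begin{equation}\label{len}
\ell(\bs_iw)=\ell(w)+\sgn(w^{-1}\ba_i)-2\epsilon_i\pair{w\rho}{\ba_i^\vee}.
\end{equation}
If $w\beta=\ba_i$, then $v=\bs_iw$, and \eqref{len} says that $d(w,\beta)=1$. This is (2).

Finally, let $w\beta\ne\pm\ba_i$. Apply \eqref{len} to $w$ and $v$, and \eqref{eps} to $w\beta$. The terms containing $\epsilon_i$ cancel, because $v\rho-w\rho=-\pair{\rho}{\beta^\vee}w\beta$, and we obtain
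\[
d(w,\beta)+\sgn(v^{-1}\ba_i)=d(\bs_iw,\beta)+\sgn(w^{-1}\ba_i).
\]
As $d\ge1$, the left side vanishes exactly when $a(w,\beta)\epsilon(v^{-1}\ba_i)=1$, and the right side vanishes exactly when $a(\bs_iw,\beta)\epsilon(w^{-1}\ba_i)=1$.
\end{proof}

\subsection{Quantum Bruhat operators}
Let $M$ be the $\bK[P]$-module of functions $f:W\to\bK[P]$, and let $\one\in M$ be the constant function $1$. For $H=H_{\beta,k}$ with $\beta\in\Phi^+$ and $k\ge1$, define a $\bK[P]$-linear operator on $M$ by
\[
(\SQ_Hf)(w):=a(w,\beta)\,\be^{-k\,\widehat{w\beta}}\,f(ws_\beta).
\]
By Lemma~\ref{edges}\,(1), $\SQ_H^2$ is the scalar $q^{-k}$ if $\beta$ is simple, and is $0$ otherwise. Hence
\begin{equation}\label{inv}
(1-\SQ_H)^{-1}=\begin{cases}(1-q^{-k})^{-1}(1+\SQ_H)&\text{if $\beta$ is simple},\\ 1+\SQ_H&\text{otherwise.}\end{cases}
\end{equation}
Let $p$ be a path of dominant alcoves. Its walls $H_1,\ldots,H_m$ are of the above form, and we define the invertible operator
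\[
\SR_p:=(1-\SQ_{H_1})^{\mp1}\cdots(1-\SQ_{H_m})^{\mp1},
\]
with exponent $-1$ for a descending step and $+1$ for an ascending step. Expanding this product gives the quantum alcove model.

\begin{lem}\label{expand}
Let $\mu$ and $\nu=\mu+\lambda$ be dominant. Let $\Gamma$ be a $\lambda$-chain, and let $p$ be the translate by $\nu$ of its alcove path, so that $p$ runs from $A_\nu$ to $A_\mu$.
\begin{enumerate}
\item For $f\in M$ and $w\in W$, we have
\[
\be^{w\nu}(\SR_pf)(w)=Z(\mu,\lambda)\sum_{A\in\CA(w,\Gamma)}(-1)^{n(A)}q^{-\hgt(w,A)-\pair{\mu}{\dn(w,A)}}\,\be^{\wt(w,A)+u_A\mu}f(u_A),
\]
where $u_A:=\wend(w,A)$.
\item If $\mu=0$, the coefficient of $\be^\nu$ in $\be^\nu(\SR_p\one)(e)$ is $Z(0,\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The walls of $p$ are
\[
H_j=H_{|\beta_j|,k_j},\qquad k_j=\pair{\mu}{|\beta_j|^\vee}+\sgn(\beta_j)\,\widetilde{l}_j .
\]
Since $p$ is reduced, the walls orthogonal to $\alpha_i$ at which it descends are the $H_{\alpha_i,k}$ with $\mu_i<k\le\nu_i$, each occurring once. So \eqref{inv} gives
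\[
\SR_p=Z(\mu,\lambda)\,\bigl(1+\sgn(\beta_1)\SQ_{H_1}\bigr)\cdots\bigl(1+\sgn(\beta_m)\SQ_{H_m}\bigr).
\]
Let $A=\{j_1<\cdots<j_s\}$. Then $(\SQ_{H_{j_1}}\cdots\SQ_{H_{j_s}}f)(w)$ is zero unless $A$ is $w$-admissible, in which case it is $q^{-h}\be^{-\omega}f(u_A)$, with
\[
h=\sum_{j\in A^-}k_j=\pair{\mu}{\dn(w,A)}+\hgt(w,A),\qquad
\omega=\sum_{t=1}^s k_{j_t}\,wr_{j_1}\cdots r_{j_{t-1}}|\beta_{j_t}| .
\]
The reflection in $H_j$ is $\sigma_j(\zeta)=r_j\zeta+k_j|\beta_j|=\nu+\rh_j(\zeta-\nu)$. The two expressions give, in turn,
\[
\omega=w\sigma_{j_1}\cdots\sigma_{j_s}(0)=w\nu+w\rh_{j_1}\cdots\rh_{j_s}(-\lambda-\mu)=w\nu-\wt(w,A)-u_A\mu .
\]

(2) Here $\lambda=\nu$. By (1), it suffices to show that $\wt(e,A)=\lambda$ forces $A=\emptyset$. Take the path $(C_0,\ldots,C_m)$ of $\Gamma$, and reflect its tail in the $j$-th wall for $j=j_s,\ldots,j_1$ in turn, as in \cite{LP}. After deleting repetitions, we have a path with $m-s$ steps from $A_\circ$ to $C:=\rh_{j_1}\cdots\rh_{j_s}(A_{-\lambda})$. If $\wt(e,A)=\lambda$, then $-\lambda$ lies in the closure of $C$. The $m$ walls of $\Gamma$ are the $H_{\beta,-l}$ with $\beta\in\Phi^+$ and $0\le l<\pair{\lambda}{\beta^\vee}$. Each strictly separates $A_\circ$ from the point $-\lambda$, and hence from $C$. So $m-s\ge m$, that is, $s=0$.
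\end{proof}

\subsection{The Demazure equations of an alcove}

\begin{dfn}
For an alcove $C$, let $\CS(C)$ be the set of $f\in M$ such that
\begin{equation}\label{sys}
s_i\bigl(f(w)\bigr)=\be^{k_C(w^{-1}\ba_i)\,\alpha_i}f(w)+\epsilon(w^{-1}\ba_i)\,(1-\be^{-\alpha_i})\,f(\bs_iw)
\end{equation}
for all $i\in\Iaf$ and $w\in W$.
\end{dfn}

For $\mu\in P^+$, define $f_\mu\in M$ by $f_\mu(w):=\be^{-w\mu}F_w(\mu)$.

\begin{lem}\label{sol}
We have $f_\mu\in\CS(A_\mu)$ for all $\mu\in P^+$. Every element of $\CS(A_\circ)$ has the form $c\one$ with $c\in\bK$.
\end{lem}

\begin{proof}
Let $n:=\pair{w\mu}{\ba_i^\vee}$, so that $s_iw\mu=w\mu-n\alpha_i$. Using (D1) for the second equality, we have
\[
s_iF_w(\mu)=\be^{w\mu-n\alpha_i}s_i\bigl(f_\mu(w)\bigr),\qquad F_{s_iw}(\mu)=\be^{w\mu-n\alpha_i}f_\mu(\bs_iw).
\]
The two cases of (D2) thus become
\[
s_i\bigl(f_\mu(w)\bigr)=\be^{n\alpha_i}f_\mu(w),\qquad
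s_i\bigl(f_\mu(w)\bigr)=\be^{(n-1)\alpha_i}f_\mu(w)+(1-\be^{-\alpha_i})f_\mu(\bs_iw),
\]
respectively. This is \eqref{sys} for $C=A_\mu$.

Now let $0\ne f\in\CS(A_\circ)$, and let $\Sigma\subset P\oplus\bZ\delta$ be the set of exponents of the monomials occurring in the values of $f$. As $k_{A_\circ}=-\epsilon$, equation \eqref{sys} shows that
\[
\eta\in\Sigma\quad\Longrightarrow\quad s_i\eta\in\Sigma\ \text{ or }\ s_i\eta+\alpha_i\in\Sigma\qquad(i\in\Iaf).
\]
Fix a $W$-invariant Euclidean norm. Choose $\eta=\nu+n\delta\in\Sigma$ for which $(\|\nu\|,\,n,\,\pair{\nu}{\rho^\vee})$ is lexicographically largest; this is possible because finitely many $\nu$ occur and $n$ is bounded above. Suppose that $\nu\ne0$. Then $b:=-\pair{\nu}{\ba_i^\vee}>0$ for some $i\in\Iaf$, since $i=0$ will do if $\nu$ is dominant. The element $s_i\eta=\eta+b\alpha_i$ has the same norm as $\eta$ and a larger triple. The finite part of $s_i\eta+\alpha_i$ has squared norm $\|\nu\|^2+(b+1)\|\ba_i\|^2$. So neither lies in $\Sigma$, a contradiction.

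Hence $\nu=0$, and all values of $f$ lie in $\bK$. For $i\in I$ and $s_iw<w$, equation \eqref{sys} now reads $(1-\be^{-\alpha_i})(f(w)-f(s_iw))=0$. So $f$ is constant.
\end{proof}

\begin{prop}[Wall-crossing]\label{wall}
Suppose that the step from $C$ to $C'$ is descending across $H=H_{\beta,k}$, where $\beta\in\Phi^+$ and $k\ge1$. If $f\in\CS(C)$, then $g:=(1-\SQ_H)f\in\CS(C')$.
\end{prop}

\begin{proof}
Fix $i\in\Iaf$ and $w\in W$. Put $v:=ws_\beta$ and $z:=\be^{\alpha_i}$, so that $s_i(z)=z^{-1}$.

\smallskip
{\em Case 1: $w\beta\ne\pm\ba_i$.} Then $n:=k_C(w^{-1}\ba_i)$ equals $k_{C'}(w^{-1}\ba_i)$, so equation \eqref{sys} at $(i,w)$ is the same for $C$ and $C'$. It holds for $f$, and it remains to check it for $\SQ_Hf$.

Take a point $\zeta$ in the relative interior of the common wall. It lies on no hyperplane of the arrangement other than $H$, so $k_C(\gamma)=\lfloor\pair{\zeta}{\gamma^\vee}\rfloor$ for all $\gamma\ne\pm\beta$. Since $v\zeta=w\zeta-k\,w\beta$, we get
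\[
k_C(v^{-1}\ba_i)=n-kb,\qquad\text{where } b:=\pair{w\beta}{\ba_i^\vee}.
\]
Moreover, Lemma~\ref{edges}\,(3) gives
\[
s_i\bigl(\be^{-k\widehat{w\beta}}\bigr)=z^{kb}\,\be^{-k\widehat{w\beta}}=\be^{-k\widehat{\bs_iw\beta}} .
\]
Using \eqref{sys} for $f$ at $(i,v)$, and then the second claim of Lemma~\ref{edges}\,(3), we find
\begin{align*}
s_i\bigl((\SQ_Hf)(w)\bigr)
&=a(w,\beta)\,z^{n}\,\be^{-k\widehat{w\beta}}f(v)+a(w,\beta)\,\epsilon(v^{-1}\ba_i)\,(1-z^{-1})\,\be^{-k\widehat{\bs_iw\beta}}f(\bs_iv)\\
&=z^n(\SQ_Hf)(w)+\epsilon(w^{-1}\ba_i)\,(1-z^{-1})\,(\SQ_Hf)(\bs_iw).
\end{align*}

\smallskip
{\em Case 2: $w\beta=\pm\ba_i$.} Then $v=\bs_iw$. We check the equations at $(i,w)$ and $(i,v)$ together, so we may assume that $w\beta=\ba_i$. Put $X:=f(w)$ and $Y:=f(v)$. As $k_C(\beta)=k$ and $k_C(-\beta)=-k-1$, we are given
\[
s_iX=z^kX,\qquad s_iY=z^{-k-1}Y+(1-z^{-1})X .
\]
We have $\widehat{w\beta}=\alpha_i$ and $\widehat{v\beta}=\delta-\alpha_i$. By Lemma~\ref{edges}\,(2),
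\[
g(w)=X-z^{-k}Y,\qquad g(v)=Y-cz^kX,\qquad\text{where } c:=a(v,\beta)q^{-k}\in\bK .
\]
Therefore
\begin{align*}
s_i\bigl(g(w)\bigr)&=z^kX-z^{-1}Y-(z^k-z^{k-1})X=z^{k-1}g(w),\\
s_i\bigl(g(v)\bigr)&=z^{-k-1}Y+(1-z^{-1})X-cX=z^{-k}g(v)+(1-z^{-1})g(w).
\end{align*}
These are the two equations for $C'$, since $k_{C'}(\beta)=k-1$ and $k_{C'}(-\beta)=-k$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{prop}\label{transport}
Let $\mu,\nu\in P^+$. Then $f_\nu=\SR_pf_\mu$ for every path $p$ of dominant alcoves from $A_\nu$ to $A_\mu$, reduced or not.
\end{prop}

\begin{proof}
First let $p$ be a descending path from $A_\nu$ to $A_\circ$, with walls $H_1,\ldots,H_m$. By Lemma~\ref{sol} and Proposition~\ref{wall},
\[
\SR_p^{-1}f_\nu=(1-\SQ_{H_m})\cdots(1-\SQ_{H_1})f_\nu\in\CS(A_\circ),
\]
and so $f_\nu=c\,\SR_p\one$ for some $c\in\bK$. The path $p$ is reduced, so it is the translate of the path of a $\nu$-chain. Compare the coefficients of $\be^\nu$ in $F_e(\nu)=c\,\be^\nu(\SR_p\one)(e)$. By (D3) and Lemma~\ref{expand}\,(2), we get $Z(0,\nu)=c\,Z(0,\nu)$. Thus
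\begin{equation}\label{base}
f_\nu=\SR_p\one\qquad\text{for all $\nu\in P^+$ and all descending paths $p$ from $A_\nu$ to $A_\circ$.}
\end{equation}

Next let $C$ be any dominant alcove. Descending paths $p$ from $C$ to $A_\circ$ exist, as every reduced path is one. Choose $\kappa\in P^+$ with $\pair{\kappa}{\beta^\vee}\ge k_C(\beta)$ for all $\beta\in\Phi^+$, and fix a reduced path $p_0$ from $A_\kappa$ to $C$; it is descending too. Applying \eqref{base} to $p_0$ followed by $p$ gives $\SR_p\one=\SR_{p_0}^{-1}f_\kappa$. Hence
\[
f_C:=\SR_p\one
\]
does not depend on $p$. By \eqref{base}, $f_{A_\nu}=f_\nu$ for all $\nu\in P^+$.

Finally, consider a descending step across $H$ between dominant alcoves $C$ and $C'$. Following it by a descending path from $C'$ to $A_\circ$ shows that $f_C=(1-\SQ_H)^{-1}f_{C'}$, or equivalently $f_{C'}=(1-\SQ_H)f_C$. Composing these relations along the given path from $A_\nu$ to $A_\mu$ proves the proposition.
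\end{proof}

\begin{proof}[Proof of Theorem~\ref{charchev}]
Let $\nu:=\mu+\lambda$, and let $p$ be the translate by $\nu$ of the path of $\Gamma$. It is a reduced path from $A_\nu$ to $A_\mu$, so its alcoves are dominant. Proposition~\ref{transport} gives $F_w(\nu)=\be^{w\nu}(\SR_pf_\mu)(w)$. Expand the right side by Lemma~\ref{expand}\,(1), and use $\be^{u\mu}f_\mu(u)=F_u(\mu)$.
\end{proof}

\end{document}
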